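\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amsthm,amssymb,a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\dom}{\mathrm{dom}}
\newcommand{\ran}{\mathrm{ran}}
\newcommand{\Inv}{\mathrm{Inv}}
\newcommand{\Inj}{\mathrm{Inj}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\op}{\mathrm{op}}

\begin{document}
\title[Crown-free monoids and restriction semigroups]{Crown-free monoids and embeddings of ultra proper restriction semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kudryavtseva proved that an ultra $F$-restriction monoid $M(T,Y)$ embeds into a $W$-product if the monoid $T$ is free. Gould, Hartmann and Szendrei showed that it then embeds into a semidirect product to which all its congruences extend. We characterize the monoids $T$ for which these theorems hold. For arbitrary $T$ the answers are given in terms of the universal inverse monoid of $T$, and for cancellative $T$ they are explicit: the first embedding always exists if and only if the poset of principal right ideals of $T$ has no crowns, and the second one if and only if this is true of the principal left ideals as well. The embeddings then exist for all ultra proper restriction semigroups over $T$, and all congruences extend. We also determine the monoids for which Kudryavtseva's own construction produces a $W$-product. As applications, we show that an Artin monoid admits the embeddings precisely when its defining graph is a forest, and we obtain a converse, for homogeneous presentations, to the theorem that Adian inverse semigroups are $E$-unitary.
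\end{abstract}
\maketitle

\section{Introduction}\label{s:intro}

By a theorem of Cornock and Gould \cite{CG}, a proper restriction semigroup has the form $M(T,Y)$, where a monoid $T$ acts partially on a semilattice $Y$. If the partial action is a homomorphism into the symmetric inverse monoid of $Y$, then $M(T,Y)$ is called ultra proper \cite{K} or almost perfect \cite{J}. If this homomorphism takes values in the Munn monoid of $Y$, then $M(T,Y)$ is called an ultra $F$-restriction, or perfect, monoid. Every restriction semigroup has an ultra proper cover. One would therefore like to know when $M(T,Y)$ embeds into a semigroup defined by a genuine action, that is, into a $W$-product or a semidirect product.

Extending Szendrei's embedding of the free restriction monoid \cite{S1}, Kudryavtseva \cite[Section 5]{K} treated the ultra $F$-restriction monoids for which $T$ is free. She proved that the globalization $X$ of the partial action is a semilattice, that the $W$-product $W(T,X)$ can be formed, and that it contains $M(T,Y)$. Gould, Hartmann and Szendrei \cite{GHS} strengthened the embedding: for free $T$, such a monoid embeds into a semidirect product to which all its congruences extend. They derive the extension of congruences from a sufficient condition on the action, which they call niceness. A criterion for an individual restriction semigroup to embed into a $W$-product was given by Szendrei \cite{S2}.

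In this paper we find out exactly how far the assumption that $T$ is free can be relaxed. We first show that an ultra proper restriction semigroup which embeds into a $W$-product, or into a semidirect product, embeds into one to which all its congruences extend (Theorem~\ref{th:cep}). This leads to criteria, valid for all monoids $T$, for such embeddings to exist for every $Y$ (Corollary~\ref{cor:class} and Theorem~\ref{th:general}). Our main results make the criteria explicit for cancellative $T$, that is, in the ample case. The embedding into a $W$-product always exists if and only if the left divisibility relation of $T$ has no crowns (Theorem~\ref{th:main}). The embedding into a semidirect product always exists if and only if neither divisibility relation has crowns (Theorem~\ref{th:twosided}). No chain condition is needed, and $T$ may have units. We then characterize the monoids for which the theorem of \cite{K} holds verbatim, with the same $X$ (Theorem~\ref{th:semilattice}). They form a smaller class: the free commutative monoid of rank two admits both embeddings, although $X$ need not be a semilattice, while that of rank three admits neither.

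In the last section we consider presentations. Inam, Meakin and Ruyle \cite{IMR} proved that the inverse semigroup defined by a presentation which is cycle-free in the sense of Adian \cite{A} is $E$-unitary. We prove a one-sided version of this result and, for homogeneous presentations, its converse (Theorem~\ref{th:hom}). For Artin monoids the condition is that the defining graph be a forest. This parallels Op\v{e}la's theorem \cite{O} on unitary dilations of contractions commuting according to a graph. For non-cancellative monoids in general we have only the criteria involving the universal inverse monoid. Example~\ref{ex:poset} shows that embeddability into $W$-products is then not determined by left divisibility, even for left cancellative monoids.

Several of our tools are classical. The passage to subsets of a globalization follows O'Carroll \cite{OC}, Theorem~\ref{th:general} rests on Schein's coset representation, and Proposition~\ref{prop:adian} adapts Adian's proof of cancellativity. The absence of crowns plays a similar role, as a hereditary form of simple connectedness, in the theory of incidence algebras \cite{D}.

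\section{Preliminaries}\label{s:prelim}

\subsection{Ultra proper restriction semigroups}
We follow the notation of \cite{K}. Embeddings and congruences of restriction semigroups, including monoids, are of type $(2,1,1)$.

A {\em representation} of a monoid $T$ on a set $Z$ is a monoid homomorphism $t\mapsto\varphi_t$ from $T$ to the symmetric inverse monoid $\mathcal I(Z)$. We write $t\cdot z=\varphi_t(z)$ and $z\circ t=\varphi_t^{-1}(z)$. Thus $st\cdot z$ is defined if and only if $t\cdot z$ and $s\cdot(t\cdot z)$ are defined. An action $*$ of $T$ on a set containing $Z$ {\em extends} the representation if $t*z=t\cdot z$ whenever $t\cdot z$ is defined.

Let $T$ be represented on a semilattice $Y$ by order-isomorphisms between non-empty order ideals. Then $M(T,Y)$ is the set of all $(y,t)\in Y\times T$ with $y\circ t$ defined, with the operations
$$
(x,s)(y,t)=(s\cdot((x\circ s)\wedge y),st),\quad (y,t)^+=(y,1),\quad (y,t)^*=(y\circ t,1).
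$$
We identify $y\in Y$ with the projection $(y,1)$. The least congruence $\sigma$ identifying all projections is the kernel of $(y,t)\mapsto t$. The semigroups $M(T,Y)$ are, up to isomorphism, the ultra proper restriction semigroups $S$ with $S/\sigma\simeq T$, and we say that they are {\em over} $T$. The ultra $F$-restriction monoids are those for which each $\dom(\varphi_t)$ is a principal order ideal \cite[Section 3]{K}. If the representation is an action $*$, then $M(T,Y)$ is the $W$-{\em product} $W(T,Y)$, in which $(x,s)(y,t)=(x\wedge s*y,st)$. If $*$ is an action by automorphisms, it is the {\em semidirect product} $T\ltimes Y$.

\begin{lemma}\label{lem:sub}
Let $Y$ be a subsemilattice of $X$, and suppose that the action defining $W(T,X)$ extends the representation defining $M(T,Y)$. Then $M(T,Y)$ is a subalgebra of $W(T,X)$.
\end{lemma}

\begin{proof}
If $(x,s)\in M(T,Y)$ then $x=s*(x\circ s)$. So $(x,s)\in W(T,X)$ and the unary operations agree. Also $x\wedge s*y=s*((x\circ s)\wedge y)=s\cdot((x\circ s)\wedge y)$ for $y\in Y$.
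\end{proof}

A representation on a set $Z$ induces one on the semilattice $\Pow(Z)$ of its subsets, where $t\cdot B$ is defined if and only if $B\subseteq\dom(\varphi_t)$. The monoid $M(T,\Pow(Z))$ is ultra $F$-restriction. It is a $W$-product if $T$ acts on $Z$ by injections, and a semidirect product if $T$ acts by permutations.

\subsection{Globalization}
We recall the construction from \cite{MS} and \cite[Section 4]{K}. Given a representation on $Z$, put $(z,tp)\to(p\cdot z,t)$ whenever $p\cdot z$ is defined. This is a reflexive and transitive relation on $Z\times T$. Let $\sim$ be the equivalence it generates. If $(z,t)\to(z',t')$, then $t\cdot z$ and $t'\cdot z'$ are either both undefined or equal. Hence
\begin{equation}\label{eq:G}
(z,t)\sim(z',1)\quad\text{if and only if}\quad t\cdot z=z'.
\end{equation}
Left multiplication in the second component gives an action of $T$ on $(Z\times T)/{\sim}$. By \eqref{eq:G}, it extends the representation if $z$ is identified with the class of $(z,1)$. We call the representation {\em cancellable} if this action is by injections, that is, if
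$$
(z,us)\sim(z',ut)\quad\text{implies}\quad(z,s)\sim(z',t).
$$

For a semigroup $M(T,Y)$, the set $Y\times T$ is preordered by the rule that $(x,s)$ is below $(y,t)$ if $(x,s)\sim(y',t)$ for some $y'\leq y$. Throughout the paper, the {\em poset} $X$ {\em of} $M(T,Y)$ is the associated poset, and its elements are written $[y,t]$. It is shown in \cite[Section 4]{K} that $y\mapsto[y,1]$ identifies $Y$ with an order ideal of $X$, and that $u*[y,t]=[y,ut]$ is an order-preserving action extending the representation.

\begin{lemma}\label{lem:X}\mbox{}
\begin{enumerate}
\item If the representation on $Y$ is cancellable, then $T$ acts on $X$ by order-embeddings whose ranges are order ideals.
\item Let $Y=\Pow(Z)$. Then $[\{z\},s]\leq[B,t]$ if and only if $(z,s)\sim(z',t)$ for some $z'\in B$. Consequently, if $T$ acts on $X$ by injections, the representation on $Z$ is cancellable.
\end{enumerate}
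\end{lemma}

\begin{proof}
(1) Cancellability gives that $[x,us]\leq[y,ut]$ implies $[x,s]\leq[y,t]$. Any element below $u*[y,t]$ equals $[y',ut]=u*[y',t]$ for some $y'\leq y$.

(2) The relation $\to$ on $\Pow(Z)\times T$ preserves the cardinality of the first component, and on singletons it is the relation $\to$ on $Z\times T$.
\end{proof}

\subsection{The universal inverse monoid}
Let $\Inv(T)$ be the inverse monoid with generators $\bar t$, $t\in T$, and relations $\bar 1=1$, $\bar s\,\bar t=\overline{st}$. If $T$ has a monoid presentation $\langle A\mid R\rangle$, then $\Inv(T)$ is the inverse monoid with the same presentation. Representations of $T$ are the same as representations of $\Inv(T)$, and we use the same notation for both. In the Wagner--Preston representation of $\Inv(T)$ we have $w\leq w'$ if and only if $\varphi_w\subseteq\varphi_{w'}$.

Let $\Inj(T)$ be the quotient of $\Inv(T)$ by the relations $\bar t^{-1}\bar t=1$, and let $\Gr(T)$ be the maximum group image of $\Inv(T)$. Their representations are the actions of $T$ by injections and by permutations, respectively. A homomorphism of inverse monoids is {\em idempotent pure} if only idempotents are mapped to idempotents. Thus $\Inv(T)$ is $E$-unitary if and only if $\Inv(T)\to\Gr(T)$ is idempotent pure.

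\subsection{Divisibility}
We write $s\preceq t$ if $t\in sT$. A subset $K\subseteq T$ is {\em convex} if $k\preceq t\preceq k'$ and $k,k'\in K$ imply $t\in K$. If $T$ is right cancellative and $K$ is convex, the rule
\begin{equation}\label{eq:convex}
p\cdot kp=k\qquad(k,kp\in K)
\end{equation}
defines a representation of $T$ on $K$. Indeed, it is well defined by right cancellativity, each $p$ acts injectively, and $k,kpq\in K$ imply $kp\in K$.

\section{Embeddings to which all congruences extend}\label{s:cep}

We begin with a single semigroup. The first two conditions below should be compared with the criterion of \cite{S2}, and the third one with \cite{GHS}.

\begin{theorem}\label{th:cep}
For an ultra proper restriction semigroup $S=M(T,Y)$ the following statements are equivalent:
\begin{enumerate}
\item $S$ embeds into a $W$-product of some semilattice by some monoid.
\item The representation of $T$ on the set $Y$ extends to an action by injections.
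\item $S$ embeds into a $W$-product $W(T,\Pow(\Omega))$ in such a way that every congruence on $S$ is the restriction of a congruence on $W(T,\Pow(\Omega))$.
\end{enumerate}
The same holds with semidirect products in place of $W$-products and permutations in place of injections.
\end{theorem}

\begin{proof}
(3) $\Rightarrow$ (1) is trivial.

(1) $\Rightarrow$ (2) An embedding $\theta\colon S\to W(T',Y')$ maps $Y$ into $Y'$ and preserves $\sigma$. So $\theta(y,t)=(\theta(y),\tau(t))$ for a monoid homomorphism $\tau\colon T\to T'$. Preservation of $^*$ gives $\tau(t)*\theta(y\circ t)=\theta(y)$. Hence the action of $T$ on $Y'$ via $\tau$ is the required extension.

(2) $\Rightarrow$ (3) We first construct $\Omega$. Let $\hat Y$ be the set of filters (non-empty, upward closed subsemilattices) of $Y$. The filters meeting an order ideal correspond bijectively, by intersection, to the filters of that ideal. So $\varphi_t$ induces a bijection $F\mapsto t\cdot F$ from the filters meeting $\dom(\varphi_t)$ to those meeting $\ran(\varphi_t)$. These bijections form a representation on $\hat Y$, because $F$ meets $\dom(\varphi_{st})$ if and only if $t\cdot F$ is defined and meets $\dom(\varphi_s)$. If $a=(y,t)\in S$, $y\in F$ and $F'=F\circ t$, then for every $x\in Y$
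\begin{equation}\label{eq:filters}
x\in F'\iff(ax)^+\in F,\qquad x\in F\iff(xa)^*\in F'.
\end{equation}

Let the representation on $Y$ extend to an action $*$ by injections on $\Omega_0$. The same construction, applied to $\Pow(\Omega_0)$, gives an action by injections on the set $\Omega_1$ of filters of $\Pow(\Omega_0)$. Send $F\in\hat Y$ to the filter generated by the principal order ideals $y^{\downarrow}\subseteq Y$, $y\in F$. This map is injective, and $t*y^\downarrow=(t\cdot y)^\downarrow$ for $y\in\dom(\varphi_t)$. So the action on $\Omega_1$ extends the representation on $\hat Y$. Let $\mathcal O$ be the set of {\em orbits} of $\hat Y$, that is, of classes of the equivalence generated by the pairs $(F,t\cdot F)$. Put $\Omega=\Omega_1\times\mathcal O$, with $T$ acting on the first factor, and identify $F\in\hat Y$ with the pair consisting of $F$ and its orbit. The action on $\Omega$ still extends the representation on $\hat Y$, and it is by permutations if the action on $\Omega_0$ is.

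Put $D_y=\{F\in\hat Y\colon y\in F\}$. Then $y\mapsto D_y$ embeds the semilattice $Y$ into $\Pow(\Omega)$, and $t*D_y=D_{t\cdot y}$ for $y\in\dom(\varphi_t)$. By Lemma~\ref{lem:sub}, $(y,t)\mapsto(D_y,t)$ embeds $S$ into $W=W(T,\Pow(\Omega))$.

Now let $\rho$ be a congruence on $S$. Call $F\in\hat Y$ {\em saturated} if it is a union of classes of $\rho|_Y$. By \eqref{eq:filters}, an orbit containing a saturated filter consists of saturated filters. Let $\Omega_\rho$ be the set of elements of $\Omega$ whose second component is such an orbit. Then $\omega\in\Omega_\rho$ if and only if $t*\omega\in\Omega_\rho$, and $\Omega_\rho\cap\hat Y$ is the set of saturated filters.

Write $\omega\bullet t$ for the preimage of $\omega\in t*\Omega$ under $t$. The expression $\omega\circ t$ refers to the representation on $\hat Y$ and is undefined for $\omega\notin\hat Y$. For $\omega\in\Omega_\rho$, put $s\equiv_\omega t$ if $\omega\bullet s$ and $\omega\bullet t$ are defined and equal, and one of the following holds:
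\begin{enumerate}
\item[(a)] neither $\omega\circ s$ nor $\omega\circ t$ is defined;
\item[(b)] $\omega\in\hat Y$ and there is $y\in\omega$ such that $(y,s)$ and $(y,t)$ are $\rho$-related elements of $S$.
\end{enumerate}
Condition (b) by itself implies that $\omega\circ s$ and $\omega\circ t$ are defined and, by \eqref{eq:filters} and saturation, equal. It is preserved when $y$ is replaced by a smaller element of $\omega$. So $\equiv_\omega$ is an equivalence on the set of all $t$ with $\omega\in t*\Omega$. We claim that
\begin{equation}\label{eq:mult}
s\equiv_\omega t\ \text{ and }\ s'\equiv_{\omega\bullet s}t'\quad\text{imply}\quad ss'\equiv_\omega tt'.
\end{equation}
Clearly $\omega\bullet ss'=\omega\bullet tt'$. If one of the two given relations is of type (a), then neither $\omega\circ ss'$ nor $\omega\circ tt'$ is defined, since we are dealing with a representation. Otherwise $(y,s)\mathrel\rho(y,t)$ and $(y',s')\mathrel\rho(y',t')$, where $y\in\omega$ and $y'\in\omega\circ s=\omega\circ t$. Multiplying, we get $(p,ss')\mathrel\rho(q,tt')$, where $p,q\in\omega$ by \eqref{eq:filters}. Multiplication by $p\wedge q$ on the left yields (b) for $ss'$ and $tt'$.

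Define an equivalence $\kappa$ on $W$ by
$$
(D,s)\mathrel\kappa(D',t)\iff D\cap\Omega_\rho=D'\cap\Omega_\rho\ \text{ and }\ s\equiv_\omega t\text{ for all }\omega\in D\cap\Omega_\rho.
$$
It respects $^+$. It respects $^*$ because $(D\bullet s)\cap\Omega_\rho=(D\cap\Omega_\rho)\bullet s$. Let $(D,s)\mathrel\kappa(D',t)$ and $(C,s')\mathrel\kappa(C',t')$. An element $\omega\in\Omega_\rho$ lies in $D\cap s*C$ if and only if $\omega\in D$ and $\omega\bullet s\in C$. This is equivalent to $\omega\in D'$ and $\omega\bullet t\in C'$, and in this case $ss'\equiv_\omega tt'$ by \eqref{eq:mult}. Thus $\kappa$ is a congruence.

It remains to restrict $\kappa$ to $S$. If $(x,s)\mathrel\rho(y,t)$, then $x\mathrel\rho y$ and $(x\wedge y,s)\mathrel\rho(x\wedge y,t)$. So $x$ and $y$ lie in the same saturated filters, (b) holds for each of them, and $(D_x,s)\mathrel\kappa(D_y,t)$. Conversely, assume the latter relation. The set $F=\{w\in Y\colon w\wedge x\mathrel\rho x\}$ is a saturated filter containing $x$. So $y\in F$, that is, $x\wedge y\mathrel\rho x$, and by symmetry $x\mathrel\rho y$. Since $F\circ s$ is defined, the relation $s\equiv_F t$ is of type (b). Hence $(w,s)\mathrel\rho(w,t)$ for some $w\in F$ with $w\leq x\wedge y$. Then $w\mathrel\rho x\mathrel\rho y$, and therefore $(x,s)\mathrel\rho(w,s)\mathrel\rho(w,t)\mathrel\rho(y,t)$.
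\end{proof}

We say that $T$ has {\em property} (W) if each of its representations extends to an action by injections, and {\em property} (P) if each of them extends to an action by permutations.

\begin{corollary}\label{cor:class}
For a monoid $T$ the following statements are equivalent:
\begin{enumerate}
\item Every ultra $F$-restriction monoid over $T$ embeds into a $W$-product.
\item Every ultra proper restriction semigroup over $T$ embeds into a $W$-product of a semilattice by $T$ to which all its congruences extend.
\item $T$ has property {\rm (W)}.
\end{enumerate}
The same holds for semidirect products and property {\rm (P)}.
\end{corollary}

\begin{proof}
Theorem~\ref{th:cep} gives (3) $\Rightarrow$ (2), and (2) $\Rightarrow$ (1) is trivial. For (1) $\Rightarrow$ (3), apply Theorem~\ref{th:cep} to $M(T,\Pow(Z))$ and identify $Z$ with the set of singletons.
\end{proof}

\begin{theorem}\label{th:general}
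Let $T$ be an arbitrary monoid.
\begin{enumerate}
\item $T$ has {\rm (W)} if and only if $\Inv(T)\to\Inj(T)$ is idempotent pure.
\item $T$ has {\rm (P)} if and only if $\Inv(T)$ is $E$-unitary.
\item $T$ has {\rm (P)} if and only if both $T$ and its opposite $T^{\op}$ have {\rm (W)}.
\end{enumerate}
\end{theorem}

\begin{proof}
For (1) and (2), let $J$ be $\Inj(T)$ or $\Gr(T)$, respectively, and let $\pi\colon\Inv(T)\to J$ be the natural map. Suppose that the Wagner--Preston representation $\varphi$ extends to a representation $\psi$ of $J$. Inclusions of partial bijections are preserved by products and inverses, so $\varphi_w\subseteq\psi_{\pi(w)}$ for all $w$. If $\pi(w)$ is an idempotent, then so is $\varphi_w$, and hence so is $w$.

Conversely, let $\pi$ be idempotent pure and let $T$ be represented on $Z$. Orbits can be extended separately, so we may assume that $Z=\Inv(T)\cdot z_0$. Let $H$ consist of all $j\in J$ such that $j\geq\pi(h)$ for some $h$ fixing $z_0$. This is an upward closed inverse submonoid of $J$, so $J$ is represented on the cosets of $H$ \cite[Section 5.8]{H}. Explicitly, the points are the classes $[j]$ of elements with $j^{-1}j\in H$, where $[j]=[k]$ if and only if $j^{-1}k\in H$, and $i\cdot[j]=[ij]$ whenever $[ij]$ is a point. The map $w\cdot z_0\mapsto[\pi(w)]$ is well defined and compatible with the representations, so it suffices to show that it is injective. Suppose that $v\cdot z_0$ and $w\cdot z_0$ are defined and that $\pi(v^{-1}w)\geq\pi(h)$, where $h\cdot z_0=z_0$. Then $\pi(wh^{-1}v^{-1})\leq\pi(ww^{-1}vv^{-1})$, so $wh^{-1}v^{-1}$ is an idempotent. It maps $v\cdot z_0$ to $w\cdot z_0$, whence these points coincide.

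(3) Inverting the maps turns representations of $T$ into representations of $T^{\op}$. So (P) is self-dual, and it implies (W). Conversely, let $T$ and $T^{\op}$ have (W), and let $T$ be represented on $Z_0$. Apply (W) alternately to $T$ and, after inversion, to $T^{\op}$. We obtain representations of $T$ on sets $Z_0\subseteq Z_1\subseteq\cdots$, each extending the previous one, in which all maps are total on $Z_n$ for odd $n$ and are onto $Z_n$ for even $n>0$. Their union is an action by permutations.
\end{proof}

\section{Crown-free monoids}\label{s:crown}

A {\em closed fence} of length $n\geq2$ in a monoid $T$ is a sequence of elements
\begin{equation}\label{eq:fence}
a_1\preceq b_1\succeq a_2\preceq b_2\succeq\dots\succeq a_n\preceq b_n\succeq a_1.
\end{equation}
We call it a {\em crown} in the following two cases:
\begin{itemize}
\item $n=2$ and there is no $w\in T$ with $a_1,a_2\preceq w\preceq b_1,b_2$;
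\item $n\geq3$ and $a_i\preceq b_j$ holds only if $j\equiv i$ or $j\equiv i-1\pmod n$.
\end{itemize}
The monoid $T$ is {\em left crown-free} if it has no crowns, and {\em right crown-free} if $T^{\op}$ has none. Thus $T$ is left crown-free if and only if its poset of principal right ideals has the Riesz interpolation property and contains no crown with at least six elements as a subposet. Free monoids and groups are crown-free on both sides. So is the positive cone of a direct product of two totally ordered groups, since it is a lattice and crowns with at least six elements have order dimension three. Our main results are the following two theorems.

\begin{theorem}\label{th:main}
For a cancellative monoid $T$ the following statements are equivalent:
\begin{enumerate}
\item Every ultra $F$-restriction monoid over $T$ embeds into a $W$-product.
\item Every ultra proper restriction semigroup over $T$ embeds into a $W$-product of a semilattice by $T$ to which all its congruences extend.
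\item For every ultra proper $M(T,Y)$, the monoid $T$ acts on the poset $X$ of $M(T,Y)$ by order-embeddings whose ranges are order ideals.
\item $T$ is left crown-free.
\end{enumerate}
Left cancellativity suffices for {\rm (4)} to imply the other statements, and right cancellativity suffices for each of them to imply {\rm (4)}.
\end{theorem}

\begin{theorem}\label{th:twosided}
For a left or right cancellative monoid $T$ the following statements are equivalent:
\begin{enumerate}
\item Every ultra $F$-restriction monoid over $T$ embeds into a semidirect product of a semilattice by a monoid.
\item Every ultra proper restriction semigroup over $T$ embeds into a semidirect product of a semilattice by $T$ to which all its congruences extend.
\item $\Inv(T)$ is $E$-unitary.
\item $T$ is cancellative, left crown-free and right crown-free.
\end{enumerate}
If they hold, then $T$ embeds into a group.
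\end{theorem}

The proofs rest on two lemmas.

\begin{lemma}\label{lem:suff}
Every representation of a left cancellative, left crown-free monoid $T$ is cancellable.
\end{lemma}

\begin{proof}
Let $T$ be represented on $Z$. For $u\in T$, let $\sim_u$ be the equivalence on $Z\times uT$ generated by the restriction of $\to$. Left cancellativity implies that
\begin{equation}\label{eq:cancel}
(z,us)\sim_u(z',ut)\quad\text{if and only if}\quad(z,s)\sim(z',t).
\end{equation}
So we have to prove that $\sim$-related elements of $Z\times uT$ are $\sim_u$-related. Since $\to$ is reflexive and transitive, two such elements are the ends of a chain
$$
Q_1\to P_2\leftarrow Q_2\to P_3\leftarrow\dots\to P_n\leftarrow Q_n.
$$
We show that $Q_1\sim_uQ_n$ by induction on $n$, for all $u$ simultaneously. The case $n=1$ is trivial. Let $a_i$ and $b_i$ be the second components of $P_i$ and $Q_i$, and put $a_1=u$. For $n\geq2$ these elements form a closed fence \eqref{eq:fence}, which by assumption is not a crown.

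Let $n=2$ and choose $w$ with $u,a_2\preceq w\preceq b_1,b_2$. Write $w=a_2q$, $b_i=wp_i$, $P_2=(z,a_2)$ and $Q_i=(z_i,b_i)$. By left cancellativity, $Q_i\to P_2$ means that $qp_i\cdot z_i=z$. Hence $p_i\cdot z_i$ is defined and equals $z\circ q$. So $Q_1\to(z\circ q,w)\leftarrow Q_2$, and $w\in uT$.

Let $n\geq3$ and choose $i,j$ with $a_i\preceq b_j$ and $j\not\equiv i,i-1\pmod n$. If $i=1$, then $1<j<n$ and $Q_j\in Z\times uT$. The induction hypothesis gives $Q_1\sim_uQ_j\sim_uQ_n$.

If $i\geq2$ we may assume that $j>i$, reversing the chain if necessary. The part of the chain from $Q_i$ to $Q_j$ is shorter than the whole, and its ends lie in $Z\times a_iT$. By induction $Q_j\sim_{a_i}Q_i$, and since $Q_i\to P_i$ we get $Q_j\sim_{a_i}P_i$. Write $Q_j=(z,a_ip)$ and $P_i=(z',a_i)$. Then \eqref{eq:cancel} and \eqref{eq:G} give $p\cdot z=z'$, that is, $Q_j\to P_i$. We can therefore delete all terms between $P_i$ and $Q_j$ from the chain and apply the induction hypothesis once more.
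\end{proof}

\begin{lemma}\label{lem:nec}
A right cancellative monoid $T$ with property {\rm (W)} is left crown-free.
\end{lemma}

\begin{proof}
Suppose that \eqref{eq:fence} is a crown. We construct a representation on a double cover of its convex hull. Put
\begin{align*}
K&=\{k\in T\colon a_i\preceq k\preceq b_j\text{ for some }i,j\},\\
L&=\{k\in K\colon k\preceq b_j\text{ for some }j\neq1\},\\
L_i&=\{k\in L\colon a_i\preceq k\preceq b_1\}\qquad(i=1,2).
\end{align*}
Only $a_1$ and $a_2$ among the $a_i$ are left divisors of $b_1$, so each $k\in L$ with $k\preceq b_1$ lies in $L_1\cup L_2$. An element $k\in L_1\cap L_2$ would satisfy $a_1,a_2\preceq k\preceq b_1,b_j$ with $j\neq1$, which is impossible in a crown of either kind. So $L_1\cap L_2=\varnothing$. It follows that $b_1\notin L$, and that
\begin{equation}\label{eq:L}
\text{if }k,k'\in L\text{ and }k\preceq k'\preceq b_1,\text{ then }k\in L_1\iff k'\in L_1.
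\end{equation}

For $k\preceq k'$ in $K$, define $c(k,k')\in\mathbb Z_2$ to be $1$ if $k\in L_1$ and $k'\notin L$, and $0$ otherwise. Then $c(k,k)=0$, and we claim that
$$
c(k,k'')=c(k,k')+c(k',k'')\qquad\text{for }k\preceq k'\preceq k''\text{ in }K.
$$
If $k''\in L$, all three terms vanish. If $k',k''\notin L$, then $c(k',k'')=0$ and $c(k,k'')=c(k,k')$. If $k'\in L$ and $k''\notin L$, then $k''\preceq b_1$. In this case $c(k,k')=0$, and $c(k,k'')=c(k',k'')$ by \eqref{eq:L}. This proves the claim. As $K$ is convex, it follows as in \eqref{eq:convex} that
$$
p\cdot(kp,\varepsilon)=(k,\varepsilon+c(k,kp))\qquad(k,kp\in K)
$$
is a representation of $T$ on $K\times\mathbb Z_2$.

Let it extend to an action $*$ by injections, and put $f(k,\varepsilon)=k*(k,\varepsilon)$. Then $f(k',\varepsilon)=f(k,\varepsilon+c(k,k'))$ whenever $k\preceq k'$ in $K$. We have $a_1\in L_1$, $a_2\in L_2$, and $b_j\in L$ for $j\neq1$. So $c(a_1,b_1)=1$, while $c$ vanishes on all other consecutive pairs of \eqref{eq:fence}. Going around the crown, we obtain $f(a_1,0)=f(a_1,1)$. This contradicts the injectivity of the action of $a_1$.
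\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Corollary~\ref{cor:class}, (1) and (2) are equivalent to (W). If (3) holds, every representation is cancellable by Lemma~\ref{lem:X}(2), so (W) holds. Lemma~\ref{lem:nec} shows that (W) implies (4). Finally, (4) implies (3) by Lemmas~\ref{lem:suff} and~\ref{lem:X}(1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:twosided}]
By Corollary~\ref{cor:class} and Theorem~\ref{th:general}, each of (1), (2), (3) is equivalent to (P). This property is self-dual, so we may assume that $T$ is left cancellative. If (P) holds, the action of $T$ on itself by left multiplication extends to an action by permutations, which is faithful since $t*1=t$. So $T$ embeds into a group and is cancellative. For cancellative $T$, Theorems~\ref{th:general}(3) and~\ref{th:main} show that (P) is equivalent to (4).
\end{proof}

\section{When the globalization is a semilattice}\label{s:semilattice}

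We now determine when the poset $X$ itself can be used to form the $W$-product. A {\em path} from $s$ to $t$ in $T$ is a sequence $s=t_0,t_1,\dots,t_n=t$ together with, for each $i\geq1$, a chosen equality $t_i=t_{i-1}p_i$ or $t_{i-1}=t_ip_i$. Its {\em value} is $w_1\cdots w_n\in\Inv(T)$, where $w_i=\bar p_i$ in the first case and $w_i=\bar p_i^{-1}$ in the second. Let $V(s,t)$ be the set of values of all paths from $s$ to $t$. By the definition of $\sim$, in every representation
\begin{equation}\label{eq:V}
(z,s)\sim(z',t)\quad\text{if and only if}\quad z=w\cdot z'\text{ for some }w\in V(s,t).
\end{equation}

\begin{theorem}\label{th:semilattice}
For an arbitrary monoid $T$ the following statements are equivalent:
\begin{enumerate}
\item For every ultra $F$-restriction monoid $M(T,Y)$, its poset $X$ is a semilattice, the $W$-product $W(T,X)$ can be formed, and $M(T,Y)$ embeds into it.
\item Each $V(s,t)$ has a greatest element $m(s,t)$, and $m(us,ut)=m(s,t)$ for all $s,t,u\in T$.
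\end{enumerate}
If $T$ is cancellative, they are also equivalent to:
\begin{enumerate}
\item[(3)] Any two elements of $T$ have a greatest common left divisor, and any two elements with a common right multiple are comparable under $\preceq$.
\end{enumerate}
Left cancellativity suffices for {\rm (3)} to imply {\rm (1)}.
\end{theorem}

\begin{proof}
(2) $\Rightarrow$ (1) By \eqref{eq:V}, $(x,s)\sim(y,t)$ if and only if $x=m\cdot y$, where $m=m(s,t)$. So the representation on $Y$ is cancellable and Lemma~\ref{lem:X}(1) applies. The Munn monoid of $Y$ is inverse and contains the image of $T$, so it contains $\varphi_m$. Let $d$ be the top element of $\dom(\varphi_m)$. The lower bounds of $[x,s]$ are the elements $[x',s]$ with $x'\leq x$, and $[x',s]\leq[y,t]$ if and only if $x'\leq m\cdot(y\wedge d)$. Therefore
$$
[x,s]\wedge[y,t]=[x\wedge m\cdot(y\wedge d),s].
$$
Thus $W(T,X)$ can be formed, and it contains $M(T,Y)$ by Lemma~\ref{lem:sub}.

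(1) $\Rightarrow$ (2) Take the Wagner--Preston representation of $\Inv(T)$ on $Z=\Inv(T)$, and let $Y=\Pow(Z)$. By Lemma~\ref{lem:X}(2) the representation on $Z$ is cancellable. In particular, $(z,s)\sim(z',s)$ implies $z=z'$. The meet of $[Z,s]$ and $[Z,t]$ has the form $[B,s]$ with $(B,s)\sim(B',t)$ for some $B'$. So $B=m\cdot B'$ for some $m\in V(s,t)$.

Let $w\in V(s,t)$ and $z=w\cdot z'$. Then $(z,s)\sim(z',t)$, so $[\{z\},s]$ is below both $[Z,s]$ and $[Z,t]$, and hence below $[B,s]$. By Lemma~\ref{lem:X}(2), $z\in B$. Write $z=m\cdot z''$. Then $(z'',t)\sim(z,s)\sim(z',t)$, whence $z''=z'$. We have shown that $\varphi_w\subseteq\varphi_m$, so $m$ is the greatest element of $V(s,t)$. By cancellability and \eqref{eq:V}, the elements $m(us,ut)$ and $m(s,t)$ induce the same partial map on $Z$, and so they are equal.

(3) $\Rightarrow$ (2) Let $T$ be left cancellative and consider any representation. Suppose that $P\to P_1$ and $P\to P_2$. The second components $l_1,l_2$ of $P_1,P_2$ are comparable, say $l_2=l_1p$. Writing $P=(z,l_2q)$, we get $P_2=(q\cdot z,l_2)$ and $P_1=(pq\cdot z,l_1)$, so $P_2\to P_1$. Since $\to$ is transitive, it follows that any two $\sim$-related pairs have a common successor under $\to$.

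Let $k$ be a greatest common left divisor of $s=ks'$ and $t=kt'$. If $(z,s)\sim(z',t)$, take a common successor $(h,l)$. Then $l\preceq s,t$, so $k=lq$ for some $q$, and $qs'\cdot z=h=qt'\cdot z'$. Hence $s'\cdot z=t'\cdot z'$. Applied to the Wagner--Preston representation, this shows that the value $\overline{s'}^{\,-1}\,\overline{t'}$ of the path $s,k,t$ is the greatest element of $V(s,t)$. A common left divisor of $us$ and $ut$ is comparable with $u$, and is therefore a left divisor of $uk$. So $uk$ is a greatest common left divisor of $us$ and $ut$, and $m(us,ut)=m(s,t)$.

(2) $\Rightarrow$ (3) Let $T$ be cancellative, and fix a path $t_0,\dots,t_n$ from $s$ to $t$ with value $m=m(s,t)$. We claim that it lies in every convex set $K$ which contains some path from $s$ to $t$. Indeed, in the representation \eqref{eq:convex} the value of a path in $K$ maps $t$ to $s$, so $m\cdot t$ is defined. If $t_i\in K$ and $w_i\cdot t_i$ is defined, then $t_{i-1}=w_i\cdot t_i\in K$. The claim follows by downward induction on $i$.

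The claim applies to the set of left divisors of $s$ or of $t$, which contains the path $s,1,t$. Let $k=t_i$ be the first term with $t_i\preceq t$. If $i>0$, then $t_{i-1}\not\preceq t$, which forces $t_i\preceq t_{i-1}\preceq s$. So in all cases $k$ is a common left divisor of $s$ and $t$. If $l$ is another one, the claim applied to $lT$ gives $l\preceq k$. Finally, if $s$ and $t$ have a common right multiple, the claim applies to $sT\cup tT$. Then $s\preceq k\preceq t$ or $t\preceq k\preceq s$.
\end{proof}

Condition (3) holds for free monoids, where it gives the theorem of \cite{K}, and for positive cones of left ordered groups. It fails for the free commutative monoid of rank two, which is nevertheless crown-free.

\section{Monoids given by presentations}\label{s:pres}

Let $T=\langle A\mid R\rangle$, where both sides of each relation are non-empty words. The {\em left graph} of the presentation has vertex set $A$ and one edge for each relation, joining the first letters of its two sides. The {\em right graph} is defined using last letters. Loops and double edges count as cycles.

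\begin{proposition}\label{prop:adian}
If the left graph has no cycles, then $T$ is left cancellative and has property {\rm (W)}.
\end{proposition}

\begin{proof}
Let $T$ be represented on $Z$. Let $\Omega$ be the set of all $(z,w)\in Z\times A^*$ such that $w$ is empty or the last letter of $w$ is not defined at $z$, and identify $z$ with $(z,1)$. For $a\in A$ put $a*z=a\cdot z$ if this is defined, and $a*(z,w)=(z,aw)$ in all other cases. This is the globalization for $A^*$ used in \cite{K}. The letters act injectively, and $w*\omega\in Z$ only if $\omega\in Z$ and $w\cdot\omega$ is defined. Every element outside $Z$ is uniquely of the form $a*\omega$ with $a\in A$. We call $a$ its {\em head} and $\omega$ its {\em tail}.

A {\em move} replaces $pu*\omega$ by $pv*\omega$, where $p\in A^*$ and $u=v$ or $v=u$ is in $R$. Moves do not change elements of $Z$. So the quotient of $\Omega$ by the equivalence generated by moves carries an action of $T$ which extends the representation. To see that this action is by injections, we prove by induction on $n$ that if $a*\omega$ and $a*\omega'$ are joined by a chain of $n$ moves, then $\omega$ and $\omega'$ are joined by at most $n$ moves.

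If the chain meets $Z$, it is constant and $\omega=\omega'$. Otherwise all its terms have heads. A move with $p\neq1$ preserves the head and induces a move on the tails, so we are done if all moves are of this kind. If not, the moves with $p=1$ trace a non-trivial closed walk in the left graph. As the graph is a forest, two successive moves of this kind traverse the same edge in opposite directions. Hence the chain has a segment
$$
u*\alpha,\ v*\alpha,\ \dots,\ v*\beta,\ u*\beta
$$
with $r\leq n-2$ moves between $v*\alpha$ and $v*\beta$. Applying the induction hypothesis $|v|$ times, we join $\alpha$ to $\beta$, and hence $u*\alpha$ to $u*\beta$, by at most $r$ moves. This shortens the chain, and the induction hypothesis applies to the result.

If $Z$ is a single point at which no letter is defined, the action just constructed is that of $T$ on itself. So $T$ is left cancellative, as was shown by Adian \cite{A}.
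\end{proof}

Together with its dual and Theorem~\ref{th:general}, Proposition~\ref{prop:adian} reproves the main theorem of \cite{IMR}. We turn to the converse. A presentation is {\em homogeneous} if the two sides of each relation have the same length, which we call the length of the relation. It is {\em irredundant} if no relation is a consequence of the others.

\begin{theorem}\label{th:hom}
Let $T=\langle A\mid R\rangle$ be an irredundant homogeneous presentation.
\begin{enumerate}
\item $T$ has {\rm (P)}, that is, $\Inv(T)$ is $E$-unitary, if and only if neither the left nor the right graph has a cycle.
\item If $T$ is right cancellative, then it has {\rm (W)} if and only if the left graph has no cycles.
\end{enumerate}
\end{theorem}

\begin{proof}
The conditions are sufficient by Proposition~\ref{prop:adian} and Theorem~\ref{th:general}. For necessity, we first show that (W) fails in the following situation. There are a relation $r\colon u=v$ of length $n$ and a set $R'\subseteq R\setminus\{r\}$ containing all relations of length less than $n$ such that:
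\begin{enumerate}
\item[(i)] the first letters of $u$ and $v$ are connected in the left graph by relations from $R'$ of length at most $n$;
\item[(ii)] in $T'=\langle A\mid R'\rangle$, if $kp=k'p$ and $|kp|\leq n$ then $k=k'$.
\end{enumerate}
The set $K=\{k\in T'\colon1\leq|k|\leq n\}$ is convex, and by (ii) the rule \eqref{eq:convex} defines a representation of $T'$ on it. Words of length at least $n$ act as the empty map, so this is also a representation of $T$. Suppose that it extends to an action $*$ of $T$ by injections, and put $f(k)=k*k$, where $T'$ acts through $T$. Then $f(kp)=f(k)$ for $k,kp\in K$. So the value of $f$ on a word depends only on its first letter, and (i) gives $f(u)=f(v)$. Since $u$ and $v$ act as the same injection, $u=v$ in $T'$. This contradicts irredundancy.

(1) Let $n$ be least such that the relations of length at most $n$ contain a cycle of one of the two graphs. Add the relations of length $n$ on this cycle, one at a time, to the set of all shorter relations. We arrive at a set $R'$ without left or right cycles and a relation $r$ such that $R'\cup\{r\}$ has a cycle. By duality we may take it to be in the left graph. Then (i) holds, and (ii) holds by the dual of Proposition~\ref{prop:adian}. So (W) fails, and hence so does (P).

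(2) Let $r$ be a longest relation on a cycle of the left graph, and put $R'=R\setminus\{r\}$. Then (i) holds. In (ii) we may assume that $p\neq1$. Then $k=k'$ in $T$ and $|k|<n$, so $k=k'$ in $T'$.
\end{proof}

For instance, $\langle a,b,c,d,e,f\mid ae=bf,\ ce=df\rangle$ has (W) but not (P).

Let $\Gamma$ be a simple graph whose edges are labelled by integers $m\geq2$. Its {\em Artin monoid} is generated by the vertices, subject to the relation $aba\cdots=bab\cdots$ of length $m$ for each edge $\{a,b\}$ with label $m$.

\begin{corollary}\label{cor:artin}
For the Artin monoid of $\Gamma$, each of the properties {\rm (W)} and {\rm (P)} holds if and only if $\Gamma$ is a forest.
\end{corollary}

\begin{proof}
Artin monoids are cancellative \cite{BS}. The presentation is irredundant, since no other relation can be applied to a word in $a$ and $b$. Both of its graphs are equal to $\Gamma$, so Theorem~\ref{th:hom} applies.
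\end{proof}

Thus the embedding theorems hold for the positive braid monoid on three strands and fail for that on four strands. They hold for the free commutative monoid of rank $k$ if and only if $k\leq2$.

We close with two examples concerning our hypotheses. The first shows that cancellativity cannot be weakened to left cancellativity in Theorem~\ref{th:main}, even if (4) is replaced by another condition on the poset of principal right ideals.

\begin{example}\label{ex:poset}
Consider the monoids
$$
T_1=\langle a,b,c,d\mid bc=ac,\ bd=ad\rangle,\qquad T_2=\langle a,b,c,d\mid bc=ad,\ bd=ac\rangle.
$$
Read from left to right, the relations form terminating rewriting systems without overlaps. So in both monoids the words with no factor $bc$ or $bd$ are normal forms. For a normal form $w$, the set of normal forms of $wa,wb,wc,wd$ is the same in $T_1$ and in $T_2$. Hence the two monoids have isomorphic posets of principal right ideals.

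In $T_2$, multiplication by a letter on either side is injective on normal forms, so $T_2$ is cancellative. It has the crown $a\preceq ac\succeq b\preceq ad\succeq a$, and so it does not have (W). For $T_1$, use the notation of the proof of Proposition~\ref{prop:adian}. A move with $p=1$ leaves the tail unchanged, and any other move induces a move on the tails. So the action constructed there is by injections, and $T_1$ is left cancellative and has (W).
\end{example}

The second example shows that ultra properness cannot be weakened to extra properness \cite[Section 3]{K}, even for $F$-restriction monoids over a free monoid.

\begin{example}\label{ex:extra}
Let $T=\{a,b,c,d\}^*$, and let $Y$ consist of a bottom element $0$, a top element and five atoms $x,y,p,q,q'$. Let the empty word act identically, let every word fix $0$, and otherwise define only
$$
ac\cdot x=ad\cdot y=p,\qquad bc\cdot x=q,\qquad bd\cdot y=q'.
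$$
This partial action and its reverse are strong, and all domains are principal order ideals. So $M(T,Y)$ is an extra proper $F$-restriction monoid. Suppose that it embeds into a $W$-product. The proof of (1) $\Rightarrow$ (2) in Theorem~\ref{th:cep} does not use ultra properness, so the partial action extends to an action $*$ by injections. Then $c*x=d*y$, whence $q=q'$, a contradiction.
\end{example}

\end{document}
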